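\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Notation}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}

\title{A short proof of the criterion set theorem\\ for diagonal forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prakash recently proved an analog of the $290$-Theorem for diagonal forms of even degree over a totally real number field: universality is decided by a unique minimal finite criterion set, namely the set of critical elements. We give a short, self-contained proof. It needs no local--global principle, singular series or singular integral, and its only exponential sum estimate is Weyl's bound in one variable, which we prove in full. The same proof gives a unique minimal finite criterion set for representing any prescribed set of totally positive integers.

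\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11E76, 11P05, 11R80.
\end{abstract}

\section{Introduction}

A positive definite integral quadratic form is \emph{universal} if, like Lagrange's sum of four squares, it takes every positive integer as a value. By the $15$-Theorem of Conway--Schneeberger \cite{bha} and the $290$-Theorem of Bhargava--Hanke \cite{bh}, universality can be tested on a finite list of integers. Such a list is called a \emph{criterion set}.

Over a totally real number field $K$, one asks instead for the representation of all totally positive integers. Chan--Oh \cite{co} proved that quadratic forms still admit finite criterion sets. Kala--Kr\'asensk\'y--Romeo \cite{kkr} showed that there is a smallest one, formed by the \emph{critical} elements, i.e., those that occur as the only exception of some form. Kr\'asensk\'y--Romeo \cite{kr} reproved the finiteness by escalation, and Kala--Man--Visser--Yatsyna \cite{kmvy} made it explicit for real quadratic fields of large discriminant. The main tool in this theory is the asymptotic local--global principle of Hsia--Kitaoka--Kneser \cite{hkk}.

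For forms of even degree $m>2$, Kala--Prakash \cite{kp} showed that no finite criterion set exists. Prakash \cite{pra} then found that the quadratic picture is restored for diagonal forms. The purpose of this article is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{pra}}]\label{main}
For every totally real number field $K$ and every even $m\geq 2$, the critical elements form a finite criterion set for universal diagonal $m$-ic forms over $K$. This is the only criterion set that is minimal with respect to inclusion.
\end{theorem}

We obtain this as a case of Theorem \ref{general}, which treats the representation of an arbitrary set of totally positive integers at no extra cost.

\begin{rem}
For $K=\Q$, Theorem \ref{main} contains Hilbert's solution of Waring's problem: if $g$ is the largest critical element, then the sum of $g$ $m$th powers represents $1,\dots,g$, and so is universal. We assume neither Hilbert's theorem nor its analogs over number fields.
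\end{rem}

The proof in \cite{pra} rests on an asymptotic local--global principle for diagonal $m$-ic forms. This is derived from Birch's theorem on systems of forms \cite{bir} by Weil restriction, which requires a computation of the singular locus and uniform lower bounds for the singular integral and the singular series. Its local hypotheses are then verified using Weil's estimates over finite fields and Hensel lifting. As noted in \cite{pra}, the singular series and integral would also have to be treated if one applied the circle method directly over $K$. We avoid all of these steps by proving the following chain condition directly.

\begin{theorem}\label{chain}
Let $K$ be a totally real number field, $m\geq 2$ an even integer, and $a_1,a_2,\ldots$ any sequence of totally positive integers of $K$. Then the increasing chain of sets
\[
R_n=\{a_1x_1^m+\dots+a_nx_n^m\mid x_1,\dots,x_n\in\co_K\}
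\]
is eventually constant.
\end{theorem}

The advantage of this statement is that fresh variables are always available, so that separate tasks can be given to separate variables. We use three groups of them. One group represents all elements of \emph{some} residue class in \emph{some} large box. We do not need to know which class or which box, so the pigeonhole principle can take the place of the main term of the circle method. A second group corrects the residue class, and a single further variable moves us into the box.

The estimate needed for the first group is proved in Section \ref{S3}, and the box is found in Section \ref{S4}. We prove Theorem \ref{chain} in Section \ref{S5} and deduce Theorem \ref{main} in Section \ref{S6}. From algebraic number theory, we use only the textbook facts recalled in Section \ref{S2}.

Several ingredients are borrowed. Lemma \ref{weyl} is a known form of Weyl's estimate (see \cite[Section 4]{gt} or \cite[Theorem 4.2.1]{ter}), and its proof follows the usual route through differencing and a lemma of Vinogradov. Treating Waring's problem by a sharp mean value bound, without an asymptotic formula, goes back to Linnik \cite{lin}, and Newman \cite{new} obtained that bound from a pointwise estimate, as we do. Proposition \ref{box} adapts Bogolyubov's argument on almost periods of convolutions \cite{bog}, and subtracting a nearby $m$th power is a classical device in Waring's problem. The use of local power classes in Lemma \ref{local} and the norm argument in Proposition \ref{truant} come from the proof of \cite[Proposition 3.1]{kkr}, which in essence contains the case $m=2$ of Theorem \ref{chain}; both also appear in \cite{pra}. Finally, Proposition \ref{finite} is a condensed version of the escalation argument of \cite{bha,kr,pra}.

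\section{Preliminaries}\label{S2}

We fix an even integer $m\geq2$ and a totally real number field $K$ of degree $d$.

\subsection{Number fields}

Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of $K$. They identify $\co_K$ with a lattice in $\R^d$, and we put $|\alpha|=\max_i|\sigma_i(\alpha)|$. We write $\co_K^+$ for the set of totally positive integers, and $\N$ and $\Tr$ for the norm and the trace. By a \emph{class} we mean an element of $\co_K^+/\co_K^{\times m}$, i.e., a totally positive integer up to $m$th powers of units.

By Dirichlet's unit theorem, the logarithmic embedding maps $\co_K^{\times m}$ onto a full lattice in the hyperplane of vectors with sum zero. Hence there is a constant $c_0=c_0(K,m)$ such that every class contains an element $\alpha$ with
\begin{equation}\label{balanced}
|\alpha|\leq c_0\min_i\sigma_i(\alpha).
\end{equation}
Such an element satisfies $\N(\alpha)^{1/d}\leq|\alpha|\leq c_0\N(\alpha)^{1/d}$. In particular, only finitely many classes have norm below a given bound.

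We also note that the $m$th powers of elements of $\co_K$ span $K$ over $\Q$. Indeed, the $(m-1)$st finite difference of $x^m$ is an integral combination of $x^m,(x+1)^m,\dots,(x+m-1)^m$, and it equals $m!\,x$ plus a rational integer.

\subsection[Diagonal m-ic forms]{Diagonal $m$-ic forms}

A \emph{form} always means a totally positive definite diagonal $m$-ic form
\[
Q=\langle a_1,\dots,a_n\rangle=a_1x_1^m+\dots+a_nx_n^m,\qquad a_i\in\co_K^+,
\]
of finite \emph{rank} $n\geq0$. It \emph{represents} the elements of $\Rep(Q)=Q(\co_K^n)$. A \emph{subform} is obtained by deleting some coefficients, whose order plays no role. The set $\Rep(Q)$ is stable under multiplication by $m$th powers of elements of $\co_K$, and it depends only on the classes of the $a_i$. So we may speak of the classes represented by $Q$, and $Q$ is \emph{universal} if it represents all of them.

\begin{definition}
Let $S\subseteq\co_K^+/\co_K^{\times m}$. A subset $\mathcal C\subseteq S$ is an \emph{$S$-criterion set} if every form that represents all of $\mathcal C$ represents all of $S$. A class $\alpha\in S$ is \emph{$S$-critical} if some form represents all of $S\setminus\{\alpha\}$, but not $\alpha$. When $S=\co_K^+/\co_K^{\times m}$, we omit the prefix $S$.
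\end{definition}

\begin{lemma}\label{size}
Let $\alpha=\sum_i a_ix_i^m$ with $\alpha,a_i\in\co_K^+$ and $x_i\in\co_K$. Then at most $\Tr(\alpha)$ of the $x_i$ are non-zero. If $x_i\neq0$, then $\N(a_i)\leq\N(\alpha)$, with equality only if $a_i$ and $\alpha$ lie in the same class.
\end{lemma}

\begin{proof}
Each non-zero term is a totally positive integer. So it has trace at least $1$, and $\N(a_i)\leq\N(a_ix_i^m)\leq\N(\alpha)$. Equality throughout forces $x_i\in\co_K^\times$ and $\alpha=a_ix_i^m$.
\end{proof}

\subsection{Local theory}

For a non-zero prime ideal $\fp$ of $\co_K$, let $K_\fp$ be the completion and $\co_\fp$ its valuation ring. We use that $\co_K$ is dense in $\co_\fp$, and that the group $K_\fp^\times/K_\fp^{\times m}$ is finite \cite[Chapter II, \S5]{neu}.

\begin{note}
For $\theta\in\R$, we put $e(\theta)=\exp(2\pi i\theta)$ and write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. Thus $|e(\theta)-1|\leq2\pi\|\theta\|$.
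\end{note}

\section{Estimate for Weyl sums}\label{S3}

This section takes place over $\Z$. We first show that a Weyl sum can be large only if its leading coefficient is very close to a fraction with small denominator.

\begin{lemma}\label{weyl}
For every $k\geq1$ there is a positive integer $C_k$ with the following property. Let $P\geq1$ and $L\geq2$ be integers, $I$ a set of at most $P$ consecutive integers, and $g(t)=\theta t^k+\cdots$ a real polynomial of degree at most $k$. If
\[
\Big|\sum_{t\in I}e(g(t))\Big|\geq\frac PL,
\]
then $\|q\theta\|\leq L^{C_k}P^{-k}$ for some integer $1\leq q\leq L^{C_k}$.
\end{lemma}

\begin{proof}
For $k=1$, the sum is geometric and has absolute value at most $1/(2\|\theta\|)$, so we take $q=C_1=1$. Let $k\geq2$ and argue by induction. Put $A=(4L^2)^{C_{k-1}}$ and $D=8kL^2A$, and choose $C_k$ such that $(30D^3)^k\leq L^{C_k}$ for all $L\geq2$. If $P<30D^3$, then $q=1$ works, so assume $P\geq30D^3$.

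Squaring the sum gives
\[
\frac{P^2}{L^2}\leq P+2\sum_{h=1}^{P}|E_h|,\qquad\text{where}\quad E_h=\sum_{t\in I\cap(I-h)}e\big(g(t+h)-g(t)\big).
\]
As $|E_h|\leq P$ and $P\geq4L^2$, at least $P/(8L^2)$ values of $h$ satisfy $|E_h|\geq P/(4L^2)$. We have $g(t+h)-g(t)=kh\theta t^{k-1}+\cdots$, so for each such $h$ the induction hypothesis gives $1\leq q_h\leq A$ with $\|q_hkh\theta\|\leq AP^{1-k}$. A given product $w=q_hkh$ arises from at most $A$ values of $h$. Hence at least $P/D$ integers $w\in[0,DP]$ satisfy $\|w\theta\|\leq DP^{1-k}$.

Cut $[0,DP]$ into $5D^2$ intervals of length $P/(5D)$. One of them contains at least $P/(5D^3)$ of these integers. Subtracting the least of them from the others, we get a set $U$ of positive integers with $\#U\geq P/(5D^3)-1\geq P/(6D^3)$, and integers $n_u$, such that
\[
u\leq\frac{P}{5D},\qquad|u\theta-n_u|\leq2DP^{1-k}\qquad\text{for all }u\in U.
\]
For $u,v\in U$, we have
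\[
|vn_u-un_v|\leq v|u\theta-n_u|+u|v\theta-n_v|\leq\tfrac45P^{2-k}<1.
\]
So all the fractions $n_u/u$ are equal. Their reduced denominator $q$ divides every element of $U$, and thus the largest $u\in U$ satisfies $u\geq q\cdot\#U$. Therefore
\[
q\leq\frac{u}{\#U}\leq2D^2,\qquad\|q\theta\|\leq\frac qu\,|u\theta-n_u|\leq\frac{2DP^{1-k}}{\#U}\leq12D^4P^{-k}.
\]
This proves the lemma, since $2D^2\leq12D^4\leq L^{C_k}$.
\end{proof}

From now on, we put $C=C_m$ and $s=2C+1$.

\begin{lemma}\label{twobounds}
Let $P\geq1$ be an integer and $f(\theta)=\frac1P\sum_{t=1}^Pe(\theta t^m)$.
\begin{enumerate}
\item We have $\int_0^1|f(\theta)|^s\,d\theta\leq2^{s+1}P^{-m}$.
\item Let $L\geq2$ be an integer, and let $u\in\Z$ be a multiple of $(L^C)!$ with $|u|\leq P^m/L^{C+1}$. Then $|f(\theta)|\,|e(u\theta)-1|\leq2\pi/L$ for all $\theta\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}, for any integer $L\geq2$, the inequality $|f(\theta)|\geq1/L$ implies $\|q\theta\|\leq L^CP^{-m}$ for some $1\leq q\leq L^C$. The set of such $\theta\in[0,1]$ has measure at most $2L^{2C}P^{-m}$. Taking $L=2^j$ on the set where $2^{-j}<|f|\leq2^{1-j}$, we get
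\[
\int_0^1|f(\theta)|^s\,d\theta\leq\sum_{j\geq1}2^{(1-j)s}\cdot2^{1+2Cj}P^{-m}=2^{s+1}P^{-m},
\]
which is (1). Part (2) is clear if $|f(\theta)|<1/L$. Otherwise, the above $q$ divides $u$, so $\|u\theta\|\leq|u|\,\|q\theta\|\leq1/L$, and (2) follows from $|f|\leq1$.
\end{proof}

\section{Representation of a residue class in a box}\label{S4}

We now return to $K$ and put $r=d(s+1)$. We show that a form of rank $r$ has a value with many representations, and that the number of representations changes little under a small shift divisible by a suitable integer.

\begin{proposition}\label{box}
Let $Q$ be a form of rank $r$. There exist an integer $M\geq1$ and a real number $\eta>0$ with the following property. For every sufficiently large real $T$, there is $y\in\Rep(Q)$ with $|y|\leq T$ such that
\[
y+h\in\Rep(Q)\qquad\text{for all }h\in M\co_K\text{ with }|h|\leq\eta T.
\]
\end{proposition}

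\begin{proof}
Divide the coefficients of $Q$ into $s+1$ groups $B_0,\dots,B_s$ of $d$ elements each. Replacing a coefficient $a$ by $az^m$ with $0\neq z\in\co_K$ can only shrink $\Rep(Q)$, and the elements $az^m$ span $K$ over $\Q$. Making such replacements one at a time, we may assume that every $B_i$ is a $\Q$-basis of $K$.

Let $c$ be the sum of $|a|$ over all coefficients $a$ of $Q$. For $T\geq c$, put $P=\lfloor(T/c)^{1/m}\rfloor$, so that $cP^m\leq T\leq2^mcP^m$. For $z\in\co_K$, let
\[
\mu(z)=P^{-r}\,\#\{t\in\{1,\dots,P\}^r\mid Q(t)=z\}.
\]
This is a probability measure supported on the $O(P^{md})$ lattice points with $|z|\leq cP^m$. Hence there is $y\in\Rep(Q)$ with
\begin{equation}\label{popular}
|y|\leq T,\qquad\mu(y)\geq\kappa P^{-md},
\end{equation}
where $\kappa>0$ does not depend on $T$. Fix an integer $L\geq2$ with $2^r\cdot2\pi d/L<\kappa$.

Use any integral basis to identify $\co_K$ with $\Z^d$, and write $z\cdot\xi$ for the standard pairing of $z\in\Z^d$ with $\xi\in(\R/\Z)^d$. With $f$ as in Lemma \ref{twobounds}, the orthogonality of characters gives
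\[
\mu(z)=\int_{(\R/\Z)^d}F_0(\xi)F_1(\xi)\cdots F_s(\xi)\,e(-z\cdot\xi)\,d\xi,\qquad\text{where}\quad F_i(\xi)=\prod_{b\in B_i}f(b\cdot\xi).
\]
The map $\xi\mapsto(b\cdot\xi)_{b\in B_i}$ is given by a non-singular integer matrix, so it preserves the Haar measure on $(\R/\Z)^d$. By the AM--GM inequality and Lemma \ref{twobounds}(1),
\begin{equation}\label{mean}
\int|F_1\cdots F_s|\,d\xi\leq\frac1s\sum_{i=1}^s\int|F_i|^s\,d\xi=\Big(\int_0^1|f(\theta)|^s\,d\theta\Big)^d\leq2^rP^{-md}.
\end{equation}

Let $M$ be $(L^C)!$ times the index in $\co_K$ of the $\Z$-span of $B_0$. Every $h\in M\co_K$ can be written as $h=\sum_{b\in B_0}u_bb$ with integers $u_b$ divisible by $(L^C)!$. Moreover, $|u_b|\leq c'|h|$ for a constant $c'>0$ depending only on $B_0$. Put $\eta=(2^mcc'L^{C+1})^{-1}$. If $|h|\leq\eta T$, then $|u_b|\leq P^m/L^{C+1}$, and Lemma \ref{twobounds}(2) yields
\[
|F_0(\xi)|\,|e(h\cdot\xi)-1|\leq\sum_{b\in B_0}|f(b\cdot\xi)|\,|e(u_b\,b\cdot\xi)-1|\leq\frac{2\pi d}{L}
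\]
for all $\xi$. Together with \eqref{mean}, this gives
\[
|\mu(y+h)-\mu(y)|\leq\frac{2\pi d}{L}\cdot2^rP^{-md}<\kappa P^{-md}.
\]
By \eqref{popular}, we conclude that $\mu(y+h)>0$, i.e., $Q$ represents $y+h$.
\end{proof}

\section{The chain condition}\label{S5}

Fix a sequence $a_1,a_2,\ldots\in\co_K^+$, and put $R_n=\Rep(\langle a_1,\dots,a_n\rangle)$ and $R=\bigcup_nR_n$. We first prove Theorem \ref{chain} at the level of congruences.

\begin{lemma}\label{local}
There is an $n$ such that, for every integer $M\geq1$, the sets $R_n$ and $R$ have the same image in $\co_K/M\co_K$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, applied to the variables, it suffices to find one $n$ for which $R_n$ and $R$ have the same image modulo every prime power $\fp^\ell$. Let $M_0$ be the integer given by Proposition \ref{box} for $\langle a_1,\dots,a_r\rangle$.

If $\fp\nmid M_0$, then $M_0\co_K$ maps onto $\co_K/\fp^\ell$. So for $T$ large enough, the elements $y+h\in R_r$ of Proposition \ref{box} cover all residues modulo $\fp^\ell$. Thus any $n\geq r$ works for these primes.

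If $\fp\mid M_0$, then in each coset of $K_\fp^{\times m}$ in $K_\fp^\times$ that meets $R$, choose an element $\tau\in R$ of least $\fp$-adic valuation. There are finitely many such primes and cosets, so some $R_n$ with $n\geq r$ contains all the chosen elements. Given $\fp\mid M_0$, every non-zero $\alpha\in R$ equals $\tau z^m$ for a chosen $\tau$ and some $z\in\co_\fp$. Taking $x\in\co_K$ congruent to $z$ modulo $\fp^\ell$, we get $\tau x^m\in R_n$ and $\tau x^m\equiv\alpha\pmod{\fp^\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Take $n$ from Lemma \ref{local}. Put $a=a_{n+1}$ and $Q=\langle a_{n+2},\dots,a_{n+r+1}\rangle$, and let $M$ and $\eta$ be given by Proposition \ref{box} for $Q$. Let $\overline R$ be the image of $R$ in $\co_K/M\co_K$, and fix a finite set $X\subseteq R_n$ that maps onto $\overline R$.

We claim that every $\alpha\in R$ of sufficiently large norm lies in $R_{n+r+1}$. This proves the theorem, because the remaining non-zero elements of $R$ form finitely many classes, each of which lies in some member of the chain.

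We may assume that $\alpha$ satisfies \eqref{balanced}. Put $T=\frac13\min_i\sigma_i(\alpha)$. Then $\N(\alpha)^{1/d}\leq|\alpha|\leq3c_0T$, so $T$ is large. Let $y\in\Rep(Q)$ be given by Proposition \ref{box} for this $T$. The implied constants below do not depend on $\alpha$.

First we correct the residue class. Since $X+y\subseteq R_n+\Rep(Q)\subseteq R$, translation by $y$ maps the finite set $\overline R$ injectively into itself, and hence onto itself. So there is $\rho\in X$ with
\[
\gamma:=\alpha-\rho-y\in M\co_K.
\]
We have $|y|\leq T$, and also $|\rho|\leq T$ when $T$ is large, as $X$ is finite. Therefore $\gamma$ is totally positive and $|\gamma|=O(T)$.

Next we move into the box. Since $M\co_K$ is a full lattice in $\R^d$, there is $x\in M\co_K$ with $\sigma_i(x)=\sigma_i(\gamma/a)^{1/m}+O(1)$ for all $i$. Then $h:=\gamma-ax^m$ lies in $M\co_K$ and satisfies $|h|=O(T^{1-1/m})$. For large $T$ this gives $|h|\leq\eta T$, and so $y+h\in\Rep(Q)$. Hence
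\[
\alpha=\rho+ax^m+(y+h)\in R_{n+r+1}.\qedhere
\]
\end{proof}

\section{Existence and uniqueness of the criterion set}\label{S6}

Theorem \ref{main} is the case $S=\co_K^+/\co_K^{\times m}$ of the following result.

\begin{theorem}\label{general}
Let $S\subseteq\co_K^+/\co_K^{\times m}$. The $S$-critical elements form a finite $S$-criterion set, which is contained in every $S$-criterion set. In particular, it is the unique $S$-criterion set that is minimal with respect to inclusion.
\end{theorem}

The proof consists of two applications of Theorem \ref{chain}. We fix a representative of each class and take all coefficients of forms among these representatives.

\begin{proposition}\label{truant}
Let $Q$ be a form that does not represent all of $S$, and let $\alpha$ have least norm among the classes in $S$ that $Q$ does not represent. Then $\alpha$ is $S$-critical.
\end{proposition}

\begin{proof}
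Append to the coefficients of $Q$ all the classes $\beta\in S\setminus\{\alpha\}$ that $Q$ does not represent. Each of them satisfies $\N(\beta)\geq\N(\alpha)$. This gives a finite or infinite sequence, and every class in $S\setminus\{\alpha\}$ is represented by some finite initial segment of it. By Theorem \ref{chain}, a single finite segment $Q'$ represents all of $S\setminus\{\alpha\}$. A representation of $\alpha$ by $Q'$ would have a non-zero variable at some appended coefficient $\beta$. Then $\beta=\alpha$ by Lemma \ref{size}, a contradiction.
\end{proof}

\begin{proposition}\label{finite}
There are only finitely many $S$-critical elements.
\end{proposition}

\begin{proof}
Suppose that $\alpha_1,\alpha_2,\ldots$ are distinct $S$-critical elements, and let $Q_j$ be a form representing $S\setminus\{\alpha_j\}$ but not $\alpha_j$. Enumerate $S=\{\beta_1,\beta_2,\dots\}$. We construct forms $G_0,G_1,\ldots$, each extending the previous one, such that $G_k$ represents $\beta_1,\dots,\beta_k$ and is a subform of $Q_j$ for infinitely many $j$.

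Let $G_0$ be the form of rank $0$, and suppose that $G_{k-1}$ is given. All but at most one of the $Q_j$ containing $G_{k-1}$ represent $\beta_k$. For each of them, choose a representation of $\beta_k$, and append to $G_{k-1}$ those remaining coefficients of $Q_j$ whose variables are non-zero in it. By Lemma \ref{size}, we append at most $\Tr(\beta_k)$ coefficients, each of norm at most $\N(\beta_k)$. So only finitely many forms arise in this way. Let $G_k$ be one that arises for infinitely many $j$.

The forms $G_k$ are initial segments of a single finite or infinite sequence of coefficients. By Theorem \ref{chain}, some $G_k$ represents all of $S$. But $G_k$ is a subform of some $Q_j$, which does not represent $\alpha_j\in S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{truant}, a form that represents all $S$-critical elements represents all of $S$. So these elements form an $S$-criterion set, and it is finite by Proposition \ref{finite}. If $\mathcal C\subseteq S$ omits an $S$-critical element $\alpha$, then some form represents all of $\mathcal C$ but not $\alpha$, so $\mathcal C$ is not an $S$-criterion set.
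\end{proof}

\end{document}
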